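\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\F{\mathbb{F}}
\newcommand\cS{\mathcal{S}}
\newcommand\cN{\mathcal{N}}
\newcommand\cL{\mathcal{L}}
\newcommand\cG{\mathcal{G}}
\newcommand\br[1]{\langle #1\rangle}

\title[Geometric criteria for moment problems]{Geometric criteria for unrestricted moment problems in Gelfand--Shilov and Schwartz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
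For every non-quasianalytic weight sequence, we determine the closed sets $K\subseteq\R^d$ that support Gelfand--Shilov functions, of Roumieu or Beurling type, with arbitrarily prescribed moments. The criterion involves only linear forms: $K$ must contain sufficiently large balls sufficiently far from each hyperplane. Debrouwere obtained a criterion in terms of spaces of polynomials under two additional hypotheses on the weight sequence, and expected it to hold without them. We show that it does not, and find exactly the sequences for which it does. For the Schwartz space, we prove that a single space of polynomials decides the problem.
\end{abstract}

\maketitle

\section{Introduction}
The moments of a signed measure on a half-line are subject to no constraint at all. This was discovered by Boas \cite{Boas}, and P\'olya \cite{Polya} showed that any unbounded set can serve as the support. Dur\'an \cite{Duran} found solutions on the half-line in the Schwartz space, and Estrada \cite{Estrada} treated several variables. Solutions in Gelfand--Shilov spaces were constructed in \cite{CCK,LS}.

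Let $K\subseteq\R^d$ be closed and let $X$ be a space of real functions or measures. The \emph{unrestricted $K$-moment problem is solvable in $X$} if for each real family $(c_\alpha)_{\alpha\in\N^d}$ some $f\in X$ supported in $K$ satisfies
$$
\int_{\R^d}x^\alpha f(x)\,dx=c_\alpha,\qquad\forall\alpha\in\N^d.
$$
We write $\br{x}=1+|x|$ and $\R[x]=\R[x_1,\ldots,x_d]$. Schm\"udgen \cite[Theorem 5]{Schmudgen} proved that the problem is solvable in the space $\mathcal M_{\rm pol}(\R^d)$ of signed Radon measures with finite absolute moments if and only if $K$ is Zariski dense and all the spaces
$$
\cN_n(K)=\Big\{P\in\R[x]\ \Big|\ \sup_{x\in K}\frac{|P(x)|}{\br{x}^n}<\infty\Big\},\qquad n\in\N,
$$
are finite-dimensional.

Debrouwere \cite{Deb} studied smooth solutions. For these one may assume that $K$ is \emph{regular}, i.e., the closure of its interior. All regular closed sets below are non-empty, and $d_K(x)=\min\{1,d(x,\partial K)\}$ for $x\in K$. A \emph{weight sequence} is a positive sequence $M=(M_p)_{p\in\N}$ with $M_0=1$ whose quotients $m_p=M_p/M_{p-1}$ satisfy $1\le m_1\le m_2\le\cdots$ and $\sum_p1/m_p<\infty$. For $h>0$, the space $\cS^{M,h}(\R^d)$ consists of the smooth functions $f$ with
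$$
\|f\|^{M,h}_n=\sup_{\alpha\in\N^d}\sup_{x\in\R^d}\frac{|f^{(\alpha)}(x)|\br{x}^n}{h^{|\alpha|}M_{|\alpha|}}<\infty,\qquad\forall n\in\N.
$$
The Gelfand--Shilov spaces of Roumieu and Beurling type are
$$
\cS^{\{M\}}(\R^d)=\bigcup_{h>0}\cS^{M,h}(\R^d),\qquad\cS^{(M)}(\R^d)=\bigcap_{h>0}\cS^{M,h}(\R^d).
$$
Put $\nu_M(t)=\inf_{p\in\N}t^pM_p/p!$. We shall refer to two standard conditions: for some $C>0$ and all $p,q\geq1$,
$$
(M.2)\quad M_{p+q}\le C^{p+q}M_pM_q,\qquad\qquad(M.3)\quad\sum_{j>p}\frac1{m_j}\le\frac{Cp}{m_{p+1}}.
$$

\begin{theorem}[{\cite[Theorems 1.2 and 5.1]{Deb}}]\label{known}
Let $K\subseteq\R^d$ be a regular closed set and $M$ be a weight sequence.
\begin{enumerate}[(1)]
\item The unrestricted $K$-moment problem is solvable in $\cS(\R^d)$ if and only if
$$
\cN_{k,n}(K)=\Big\{P\in\R[x]\ \Big|\ \sup_{x\in K}\frac{|P(x)|d_K(x)^k}{\br{x}^n}<\infty\Big\}
$$
is finite-dimensional for all $k,n\in\N$.
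\item If it is solvable in $\cS^{\{M\}}(\R^d)$, then it is solvable in some $\cS^{M,h}(\R^d)$, and
\begin{equation}\label{N}
\exists h>0\ \forall n\in\N:\quad\dim\Big\{P\in\R[x]\ \Big|\ \sup_{x\in K}\frac{|P(x)|\nu_M(hd_K(x))}{\br{x}^n}<\infty\Big\}<\infty.
\end{equation}
If $M$ satisfies $(M.2)$ and $(M.3)$, then \eqref{N} implies solvability in $\cS^{\{M\}}(\R^d)$.
\end{enumerate}
\end{theorem}

This leaves two questions. \emph{What happens without $(M.2)$ and $(M.3)$?} In \cite[Remark 5.3]{Deb} the belief is expressed that \eqref{N} remains sufficient. \emph{Can solvability be read off from the shape of $K$?} Condition \eqref{N} involves all polynomials. It is turned into an explicit condition for $d=1$ in \cite[Proposition 6.2]{Deb}, but for $d\geq2$ there is a gap between the necessary and the sufficient conditions in \cite[Propositions 6.1 and 6.3]{Deb}.

We answer both questions. For $s>0$ and $t\geq0$ set
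$$
\omega_M(s)=\sup_{p\in\N}\log\frac{s^p}{M_p},\qquad\kappa_M(s)=s\int_s^\infty\frac{\omega_M(u)}{u^2}\,du,\qquad\lambda_M(t)=\inf_{s>0}e^{st-\kappa_M(s)}.
$$
Our main result is the following.

\begin{theorem}\label{main}
Let $K\subseteq\R^d$ be a regular closed set and $M$ be any weight sequence. The following statements are equivalent:
\begin{enumerate}[(1)]
\item The unrestricted $K$-moment problem is solvable in $\cS^{\{M\}}(\R^d)$ (respectively, in $\cS^{(M)}(\R^d)$).
\item For some (respectively, every) $h>0$, the space
$$
\cL^{M,h}_n(K)=\Big\{P\in\R[x]\ \Big|\ \sup_{x\in K}\frac{|P(x)|\lambda_M(hd_K(x))}{\br{x}^n}<\infty\Big\}
$$
is finite-dimensional for all $n\in\N$.
\item For some (respectively, every) $h>0$, there is an integer $l\geq1$ such that
\begin{equation}\label{geo}
\sup_{x\in K}\frac{|\xi\cdot x|^l\,\lambda_M(hd_K(x))}{\br{x}}=\infty,\qquad\forall\xi\in\R^d\setminus\{0\}.
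\end{equation}
\end{enumerate}
\end{theorem}

The reduction to linear forms is new even for the Gevrey sequences $M_p=p!^\sigma$, for which we write $\cS^\sigma(\R^d)=\cS^{\{M\}}(\R^d)$.

\begin{corollary}\label{gevrey}
Let $K\subseteq\R^d$ be a regular closed set and $\sigma>1$. The unrestricted $K$-moment problem is solvable in $\cS^\sigma(\R^d)$ if and only if for every $\xi\neq0$ there are $\varepsilon>0$ and points $x_j$ with $|x_j|\to\infty$ such that
$$
|\xi\cdot x_j|\geq|x_j|^\varepsilon\qquad\text{and}\qquad\overline B\big(x_j,\varepsilon(\log|x_j|)^{1-\sigma}\big)\subseteq K.
$$
\end{corollary}

We also find the exact range of validity of the criterion \eqref{N}.

\begin{theorem}\label{range}
Let $d\geq1$ and $M$ be a weight sequence. Condition \eqref{N} is equivalent to solvability in $\cS^{\{M\}}(\R^d)$ for all regular closed sets $K\subseteq\R^d$ if and only if
\begin{equation}\label{star}
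\int_s^\infty\frac{\omega_M(u)}{u^2}\,du=O\Big(\sup_{u\geq s}\frac{\omega_M(u)}u\Big),\qquad s\to\infty.
\end{equation}
\end{theorem}

Condition $(M.3)$ implies \eqref{star}, so $(M.2)$ can be dropped from Theorem \ref{known}. However, \eqref{star} fails for some sequences satisfying $(M.2)$ (Example \ref{logex}). The expectation in \cite[Remark 5.3]{Deb} is therefore false.

Linear forms do not suffice in the Schwartz space (Example \ref{curves}). There our method replaces the double family in Theorem \ref{known}(1) by one space, and reduces the problem to Schm\"udgen's.

\begin{theorem}\label{schwartz}
Let $d\geq2$ and $K\subseteq\R^d$ be a regular closed set. The following statements are equivalent:
\begin{enumerate}[(1)]
\item The unrestricted $K$-moment problem is solvable in $\cS(\R^d)$.
\item The space $\cN_{d-1,1}(K)$ is finite-dimensional.
\item There is an integer $l\geq1$ such that every non-constant $P\in\R[x]$ satisfies
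$$
\sup_{x\in K}\frac{|P(x)|^{l/\deg P}\,d_K(x)}{\br{x}}=\infty.
$$
\item There is an integer $l\geq1$ such that the unrestricted $K_l$-moment problem is solvable in $\mathcal M_{\rm pol}(\R^d)$, where $K_l=\{x\in K\mid d_K(x)\geq\br{x}^{-l}\}$.
\end{enumerate}
\end{theorem}

In (2), the index $1$ cannot be replaced by $0$, and $d-1$ cannot be replaced by any $k<(d-1)/2$ (Example \ref{logtube} and Proposition \ref{sharp}). Thus the pair of integers $(d-1,1)$ is optimal for $d=2$. For $d\geq3$ we determine the least admissible first index only up to a factor $2$.

As in \cite{Deb}, Eidelheit's theorem converts the moment problem into a question about polynomials. Our main new tool is Proposition \ref{root}, which provides many polynomials of bounded degree that are dominated by a small power of a given polynomial. We prove it by reduction modulo a prime. The analytic ingredients are classical: Bang's method for estimating flat functions \cite{Bang}, and cutoff functions built from infinite convolutions. Bang already observed that the Taylor bound $\nu_M$ is too crude for classes close to quasianalyticity.

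Section \ref{sect-root} contains the result on polynomials, and Section \ref{sect-S} the proof of Theorem \ref{schwartz}. We study $\lambda_M$ in Section \ref{sect-weights} and prove the results on Gelfand--Shilov spaces in Section \ref{sect-GS}. Examples are collected in Section \ref{sect-ex}.

\section{Approximate roots of polynomials}\label{sect-root}
For a field $\F$, we denote by $\F_m[x]$ the polynomials in $d$ variables of degree at most $m$. For $P\in\R[x]$, $x\in\R^d$ and $r>0$, put $|P|_{x,r}=\sup_{|w|\le1}|P(x+rw)|$. Since all norms on $\R_m[x]$ are equivalent,
\begin{equation}\label{norms}
|P|_{x,r}\asymp\max_\alpha|P^{(\alpha)}(x)|r^{|\alpha|}\asymp\Big(r^{-d}\int_{B(x,r)}P(y)^2dy\Big)^{1/2},
\end{equation}
with constants depending only on $d$ and $\deg P$. The aim of this section is to prove:

\begin{proposition}\label{root}
Let $P\in\R[x]$ have degree $D\geq1$, let $J\geq1$ be an integer, and let $\delta\in(0,1]$ be rational. The space $\cG(P,J,\delta)$ of all $G\in\R_{2J}[x]$ such that, for some $C>0$,
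\begin{equation}\label{rootineq}
r^{d-1}|G|_{x,r}\le C\br{x}^\delta\big(1+|P|_{x,r}\big)^{2J/D},\qquad\forall x\in\R^d,\ 0<r\le1,
\end{equation}
has dimension at least $J\delta^d/d!$.
\end{proposition}

The point is that the lower bound does not depend on $P$. In characteristic $p$ one can extract $p$-th roots by means of the decomposition \eqref{frob} below. This device is not ours: it underlies the theory of test ideals, see \cite{BMS}. Passing from a polynomial of high degree to one of low degree with comparable vanishing is also the theme of the Waldschmidt--Skoda inequality and of the Chudnovsky and Demailly conjectures; see \cite{HS} for recent work.

A \emph{tube} over a field $\F$ is a pair $(\gamma,c)$, where $c\in\N$ and $\gamma\in\F[t,t^{-1}]^d$ satisfies $a:=\max_i\deg\gamma_i\geq1$. Given a tube, we define
$$
v(F)=\deg_tF(\gamma(t)+t^{-c}w),\qquad F\in\F[x],
$$
where $w=(w_1,\ldots,w_d)$ are indeterminates and $v(0)=-\infty$. Then $v(FG)=v(F)+v(G)$, $v(F+G)\le\max\{v(F),v(G)\}$, and
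\begin{equation}\label{vrules}
v(F)\le a\deg F,\qquad v(\partial_iF)\le v(F)+c.
\end{equation}
The last inequality follows by differentiating with respect to $w_i$.

If $\F$ is a finite field of characteristic $p$, each $F\in\F[x]$ can be written uniquely as
\begin{equation}\label{frob}
F=\sum_{\alpha\in\{0,\ldots,p-1\}^d}x^\alpha F_\alpha^p,\qquad F_\alpha\in\F[x].
\end{equation}
The maps $F\mapsto F_\alpha$ are additive, and $p\deg F_\alpha\le\deg F$.

\begin{lemma}\label{top}
Let $(\gamma,c)$ be a tube over a finite field $\F$ of characteristic $p>a$. Let $F\in\F[x]$ and $\alpha$ be such that $F_\beta=0$ whenever $|\beta|>|\alpha|$. Then
$$
v(F_\alpha)\le v(F)/p+(d-1)c.
$$
\end{lemma}
\begin{proof}
We have $\partial^\alpha F=\alpha!F_\alpha^p$, and $\alpha!\neq0$ in $\F$. If $|\alpha|\le(d-1)(p-1)$, the claim follows from \eqref{vrules}.

Otherwise, $\alpha'=(p-1,\ldots,p-1)-\alpha$ satisfies $|\alpha'|\le p-1$. We may assume that $\deg\gamma_1=a$. Put
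$$
H_j=\partial_1^j\partial_2^{p-1}\cdots\partial_d^{p-1}(x^{\alpha'}F),\qquad0\le j\le p-1.
$$
By \eqref{vrules}, $v(H_0)\le v(F)+(p-1)a+(d-1)(p-1)c$. As $\partial_i^p=0$, we have $\partial_iH_j=0$ for $i\geq2$. Hence, for $j<p-1$,
$$
\frac{\partial}{\partial t}H_j(\gamma(t)+t^{-c}w)=\big(\gamma_1'(t)-ct^{-c-1}w_1\big)H_{j+1}(\gamma(t)+t^{-c}w).
$$
The first factor on the right has degree $a-1$ in $t$, because $p>a$. Thus $v(H_{j+1})\le v(H_j)-a$, and so $v(H_{p-1})\le v(F)+(d-1)(p-1)c$. Finally, $\partial_i^{p-1}x_i^m=0$ unless $m\equiv p-1\pmod p$, which gives $H_{p-1}=((p-1)!)^dF_\alpha^p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{root}]
To each real tube we attach the number
$$
\ell=(d-1)c+\delta a+\frac{2J}D\max\{v(P),0\}.
$$
Let $\cG_0$ be the space of all $G\in\R_{2J}[x]$ with $v(G)\le\ell$ for every real tube.

\emph{Step 1: $\cG_0\subseteq\cG(P,J,\delta)$.} Suppose that $G\in\cG_0$ and that the function
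$$
H(x,r)=r^{d-1}|G|_{x,r}\br{x}^{-\delta}(1+|P|_{x,r})^{-2J/D}
$$
is unbounded on $\R^d\times(0,1]$. This function is semialgebraic. By curve selection and Puiseux expansion (see \cite{BCR} or \cite[Appendix A.2]{H2}), there is a curve $(x(t),r(t))$ in $\R^d\times(0,1]$ along which $H\to\infty$ as $t\to+\infty$, and whose components are convergent Laurent series with finitely many positive powers of $t$. Since $H(x,r)\le C\br{x}^{2J}$, there are integers $a\geq1$ and $c\geq0$ with $|x(t)|\asymp t^a$ and $r(t)\asymp t^{-c}$. Let $\gamma$ be obtained from $x(t)$ by deleting the terms of degree less than $-c$. Each of the balls $B(x(t),r(t))$ and $B(\gamma(t),t^{-c})$ lies in a fixed dilate of the other. By \eqref{norms}, every non-zero $F\in\R[x]$ therefore satisfies
$$
|F|_{x(t),r(t)}\asymp|F|_{\gamma(t),t^{-c}}\asymp t^{v(F)}.
$$
Hence $H(x(t),r(t))\asymp t^{v(G)-\ell}$ is bounded, a contradiction.

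\emph{Step 2: reduction modulo a prime.} As $\R_{2J}[x]$ is finite-dimensional, finitely many tubes suffice to define $\cG_0$. Fix such tubes. Then $\cG_0$ is the solution space of a finite homogeneous linear system, whose matrix entries are integer polynomials in the coefficients of the curves $\gamma$. Let $A$ be the subring of $\R$ generated by:
\begin{itemize}
\item the non-zero coefficients of $P$ and of these curves, and their inverses;
\item the inverses of the non-zero minors of the matrix;
\item $1/q!$, where $q$ is the maximum of $D$ and of the numbers $a$ of the fixed tubes.
\end{itemize}
Since $A$ is finitely generated, its quotient $\F$ by a maximal ideal is a finite field. Its characteristic $p$ exceeds $q$. The reduction $\overline P$ of $P$ has degree $D$. Each fixed tube reduces to a tube over $\F$ with the same $a$ and $c$, whose degree function $\overline v$ satisfies $\overline v(\overline P)\le v(P)$. Let $\overline\cG$ be the space of all $G\in\F_{2J}[x]$ with $\overline v(G)\le\ell$ for each fixed tube, the numbers $\ell$ being unchanged. It is the solution space of the reduced system, which has the same rank. Hence $\dim_\F\overline\cG=\dim_\R\cG_0$.

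\emph{Step 3: counting.} Put $e=\lfloor\delta p\rfloor$ and $N=\lfloor2p/D\rfloor$, so that $e\le p<ND\le2p$. The sum
$$
U=\sum_{j=0}^{J-1}\overline P^{\,jN}\,\F_e[x]
$$
is direct, since non-zero elements of different summands have different degrees. Thus
$$
\dim U=J\binom{e+d}d\geq\frac{J(\delta p)^d}{d!}.
$$
Each $F\in U$ satisfies $\deg F\le2Jp$ and, for each fixed tube, $\overline v(F)\le p(\ell-(d-1)c)$.

Enumerate $\{0,\ldots,p-1\}^d$ as $\alpha^1,\ldots,\alpha^{p^d}$ with $|\alpha^i|$ non-decreasing, and let $U_i=\{F\in U\mid F_{\alpha^j}=0\text{ for all }j>i\}$. By Lemma \ref{top}, the additive map $F\mapsto F_{\alpha^i}$ sends $U_i$ into $\overline\cG$. Its kernel is $U_{i-1}$. As $U_0=\{0\}$ and $U_{p^d}=U$, we get $\#U\le(\#\overline\cG)^{p^d}$. Hence $\dim\overline\cG\geq p^{-d}\dim U\geq J\delta^d/d!$.
\end{proof}

\section{Solvability in the Schwartz space}\label{sect-S}
We now combine Proposition \ref{root} with the theorems of Schm\"udgen and Debrouwere.

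\begin{proof}[Proof of Theorem \ref{schwartz}]
$(1)\Rightarrow(2)$: This is contained in Theorem \ref{known}(1).

$(2)\Rightarrow(3)$: Choose $J$ with $J2^{-d}/d!>\dim\cN_{d-1,1}(K)$ and set $l=4J(2J+1)$. Suppose that some $P$ of degree $D\geq1$ satisfies
\begin{equation}\label{badP}
|P(y)|^{l/D}d_K(y)\le C\br{y},\qquad\forall y\in K.
\end{equation}
We show that $\cG(P,J,1/2)\subseteq\cN_{d-1,1}(K)$, which contradicts Proposition \ref{root}. Let $G\in\cG(P,J,1/2)$ and $x\in K$. The constants below do not depend on $x$.

If $d_K(x)\le\br{x}^{-2J}$, then $|G(x)|d_K(x)^{d-1}\le C$, since $\deg G\le2J$ and $d\geq2$. Otherwise, put $r=d_K(x)/2$. The ball $\overline B(x,r)$ lies in $K$ and $d_K\geq r$ on it. So \eqref{badP} gives $|P|_{x,r}^{l/D}\le C\br{x}^{2J+1}$, and hence $(1+|P|_{x,r})^{2J/D}\le C\br{x}^{1/2}$. By \eqref{rootineq}, $|G(x)|d_K(x)^{d-1}\le C\br{x}$.

$(3)\Rightarrow(4)$: Take $l$ as in (3). The set $K_l$ is closed. Let $P$ have degree $D\geq1$ and choose $x_j\in K$ with $|P(x_j)|^{l/D}d_K(x_j)/\br{x_j}\to\infty$. Since $|P(x)|^{l/D}\le C\br{x}^l$, we have $x_j\in K_l$ for large $j$. Since $d_K\le1$, we have $|P(x_j)|/\br{x_j}^{D/l}\to\infty$. Hence $K_l$ is Zariski dense and $\cN_n(K_l)\subseteq\R_{ln}[x]$ for all $n$. Schm\"udgen's theorem gives (4).

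$(4)\Rightarrow(1)$: We have $\cN_{k,n}(K)\subseteq\cN_{n+kl}(K_l)$, and the latter space is finite-dimensional by Schm\"udgen's theorem. Now apply Theorem \ref{known}(1).
\end{proof}

\section{Weight sequences and flat functions}\label{sect-weights}
Fix a weight sequence $M$. In this section we show that $\lambda_M$ governs the size of flat functions and of cutoff functions, and we compare it with $\nu_M$.

Put $T=\sum_p1/m_p$ and
$$
\tau_M(s)=\sum_{p=1}^\infty a_p,\qquad a_p=a_p(s)=\min\{1/s,1/m_p\}.
$$
The function $\tau_M$ is continuous and non-increasing, equals $T$ on $(0,m_1]$, and tends to $0$ at infinity. We have $\omega_M(s)=\sum_p\log^+(s/m_p)$. Termwise integration gives $\kappa_M(s)=\omega_M(s)+s\tau_M(s)$ and $\kappa_M'=\tau_M$. So $\kappa_M$ is concave, and
\begin{equation}\label{legendre}
\lambda_M(\tau_M(s))=e^{-\omega_M(s)},\qquad\forall s>0.
\end{equation}
The function $\lambda_M$ is non-decreasing, vanishes only at $0$, and equals $1$ on $[T,\infty)$. Taking $s=1/t$ in its definition, we get
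\begin{equation}\label{rapid}
\lambda_M(t)\le eM_pt^p,\qquad\forall t>0,\ p\in\N.
\end{equation}
Finally, $1/(a_1\cdots a_j)=M_j\prod_{p\le j}\max\{1,s/m_p\}$. Hence
\begin{equation}\label{prod}
M_j\le\frac1{a_1\cdots a_j}\le e^{\omega_M(s)}M_j,
\end{equation}
with equality on the right for $j\geq p_0:=\#\{p\mid m_p\le s\}$.

The next lemma is a form of Bang's estimate \cite{Bang}; compare \cite[Lemma 3.2]{Rainer}. Finer asymptotics under regularity assumptions can be found in \cite{MS,GG}.

\begin{lemma}\label{flat}
Let $h,b>0$ and let $f\in C^\infty([0,b])$ satisfy $f^{(j)}(0)=0$ and $|f^{(j)}|\le h^jM_j$ for all $j\in\N$. Then $|f(b)|\le\lambda_M(4hb)$.
\end{lemma}
\begin{proof}
By scaling we may take $h=1$. The case $4b\geq T$ is trivial, so assume that $4b=\tau_M(s)$ for some $s$. Put $N_j=e^{-\omega_M(s)}/(a_1\cdots a_j)$. Fix $k\geq1$ and define, for $0\le p\le k$,
$$
y_p=\frac14\sum_{q=p+1}^ka_q,\qquad B_p=\sup_{j\in\N}\sup_{0\le y\le y_p}\frac{|f^{(j)}(y)|}{2^jN_j}.
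$$
These numbers are finite by \eqref{prod}, and $B_k=0$. We prove $B_p\le2^{-p}$ by downward induction.

Assume this for some $p\geq1$ and let $0\le y\le y_{p-1}$. If $j\geq\max\{p,p_0\}$, then $N_j=M_j$, so $|f^{(j)}(y)|/(2^jN_j)\le2^{-p}$. For all other $j$ we have $a_{j+1}\geq a_p$, and the mean value theorem gives
$$
\frac{|f^{(j)}(y)|}{2^jN_j}\le B_p+\frac{a_p}4\cdot\frac{2N_{j+1}}{N_j}B_{p-1}\le2^{-p}+\frac12B_{p-1}.
$$
Hence $B_{p-1}\le2^{-p}+B_{p-1}/2$, which completes the induction. Thus $|f(y_0)|\le N_0=\lambda_M(4b)$, and $y_0\to b$ as $k\to\infty$.
\end{proof}

For the opposite estimate we use the classical construction in \cite[Theorem 1.3.5]{H1}.

\begin{lemma}\label{cutoff}
Let $h,r>0$. There is a non-negative $\theta\in\cS^{(M)}(\R)$, supported in $[-5r,5r]$ and equal to $1$ on $[-r,r]$, such that $|\theta^{(j)}|\le h^jM_j/\lambda_M(hr)$ for all $j\in\N$.
\end{lemma}
\begin{proof}
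By scaling we may take $h=1$. Choose $s$ with $\tau_M(s)=\min\{r,T\}$, so that $\lambda_M(r)=e^{-\omega_M(s)}$. Let $\mu_p$ be the uniform probability measure on $[-a_p,a_p]$. Then $\mu=\mu_1*\mu_2*\cdots$ is a probability measure on $[-r,r]$. By the Denjoy--Carleman theorem \cite[Theorem 4.2]{Komatsu}, there is a non-negative $\psi\in\cS^{(M)}(\R)$ with support in $[-r,r]$ and integral $1$. Put $\theta=1_{[-3r,3r]}*\psi*\mu$. The derivative of $\mu_p$ is a measure of total variation $1/a_p$. Letting one derivative fall on each of $\mu_1,\ldots,\mu_j$, we get $|\theta^{(j)}|\le1/(a_1\cdots a_j)$. Now use \eqref{prod}.
\end{proof}

\begin{lemma}\label{compare}
Condition \eqref{star} holds if and only if there is an integer $C\geq1$ such that
\begin{equation}\label{nulambda}
\nu_M(t)^C\le C\lambda_M(Ct),\qquad\forall t>0.
\end{equation}
Moreover, $(M.3)$ implies \eqref{star}.
\end{lemma}
\begin{proof}
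Put $\widehat\omega(s)=s\sup_{u\geq s}\omega_M(u)/u$ and $\omega^\star(t)=\sup_{s>0}(\omega_M(s)-st)\geq0$. Since $\kappa_M(s)\le Ts$, condition \eqref{star} means that $\kappa_M\le C\widehat\omega$ on $(0,\infty)$ for some integer $C$. We have $e^{-\omega^\star(t)}=\inf_pM_p(et/p)^p$ and $(p/e)^p\le p!\le p^p$, so
$$
\nu_M(t)\le e^{-\omega^\star(t)}\le\nu_M(et).
$$

Assume that $\kappa_M\le C\widehat\omega$. From $\omega_M(u)\le\omega^\star(t)+ut$ we get $\widehat\omega(s)\le\omega^\star(t)+st$. Hence $\kappa_M(s)-Cst\le C\omega^\star(t)$ for all $s$, and $\lambda_M(Ct)\geq e^{-C\omega^\star(t)}\geq\nu_M(t)^C$.

Conversely, \eqref{nulambda} gives $e^{-C\omega^\star(t)}\le C\lambda_M(Cet)$, so
$$
\kappa_M(s)\le C\omega^\star(t)+Cest+\log C,\qquad\forall s,t>0.
$$
For $t=\widehat\omega(s)/s$ we have $\omega^\star(t)\le\omega_M(s)\le\widehat\omega(s)$. Thus $\kappa_M\le C(1+e)\widehat\omega+\log C$. This yields \eqref{star}, since $\widehat\omega(s)\to\infty$.

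Finally, assume $(M.3)$ and let $s\geq m_1$. As $m_{p_0+1}>s$, we have $s\tau_M(s)\le(1+C)p_0\le(1+C)\omega_M(es)$. Hence $\kappa_M(s)\le(2+C)\omega_M(es)\le e(2+C)\widehat\omega(s)$.
\end{proof}

\section{Solvability in Gelfand--Shilov spaces}\label{sect-GS}
Let $K\subseteq\R^d$ be a regular closed set and $M$ be a weight sequence. We write $\cS^{M,h}_K$ and $\cS^{(M)}_K$ for the subspaces of functions supported in $K$. They are Fr\'echet spaces for the norms $\|\cdot\|^{M,h}_n$, where $h$ is fixed in the first case and varies in the second. The next two propositions take the place of the corresponding estimates in \cite[Section 5]{Deb}.

\begin{proposition}\label{upper}
Let $h>0$, $n\in\N$ and $P\in\cL^{M,4\sqrt dh}_n(K)$. There is $C>0$ such that
$$
\Big|\int_{\R^d}P(x)f(x)\,dx\Big|\le C\|f\|^{M,h}_{n+d+1},\qquad\forall f\in\cS^{M,h}_K.
$$
\end{proposition}
\begin{proof}
Put $m=n+d+1$. It is enough to show that
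$$
|f(x)|\le C\|f\|^{M,h}_m\br{x}^{-m}\lambda_M(4\sqrt dh\,d_K(x)),\qquad\forall x\in K.
$$
This is clear if $d_K(x)\in\{0,1\}$. Otherwise, write $x=y+bu$ with $y\in\partial K$, $|u|=1$ and $b=d_K(x)$. All derivatives of $g(t)=f(y+tu)$ vanish at $0$, and on $[0,b]$ we have
$$
|g^{(j)}|\le2^m\|f\|^{M,h}_m\br{x}^{-m}(\sqrt dh)^jM_j.
$$
Apply Lemma \ref{flat}.
\end{proof}

Let $V^h_n$ be the space of all $P\in\R[x]$ such that, for some $C>0$,
$$
\Big|\int_{\R^d}P(x)f(x)\,dx\Big|\le C\|f\|^{M,h}_n,\qquad\forall f\in\cS^{(M)}_K.
$$

\begin{proposition}\label{lower}
Let $h>0$, $n\in\N$ and $P\in V^{10\sqrt dh}_n$. There is $C>0$ such that
$$
|P|_{x,1}\le C\br{x}^n\lambda_M(hd_K(x))^{-d-1},\qquad\forall x\in\operatorname{int}K.
$$
\end{proposition}
\begin{proof}
We may assume that $P\neq0$. Let $x\in\operatorname{int}K$ and put $H=5\sqrt dh$, $r=d_K(x)/(5\sqrt d)$ and $\lambda=\lambda_M(Hr)=\lambda_M(hd_K(x))$. The constants below do not depend on $x$.

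Take $\theta$ from Lemma \ref{cutoff} for the parameters $H,r$, and set $\Theta(y)=\prod_i\theta(y_i-x_i)$. Then $\operatorname{supp}\Theta\subseteq\overline B(x,d_K(x))\subseteq K$. Since $M_pM_q\le M_{p+q}$, we have $|\Theta^{(\alpha)}|\le H^{|\alpha|}M_{|\alpha|}\lambda^{-d}$. By \eqref{norms}, $|P^{(\alpha)}|\le C|P|_{x,1}H^{|\alpha|}M_{|\alpha|}$ on $\overline B(x,1)$. Leibniz' rule shows that $P\Theta\in\cS^{(M)}_K$ and
$$
\|P\Theta\|^{M,2H}_n\le C\br{x}^n|P|_{x,1}\lambda^{-d}.
$$
We test $P$ against $P\Theta$. Using \eqref{norms} again, we obtain
$$
r^{d+2\deg P}|P|_{x,1}^2\le C\int_{B(x,r)}P^2\le C\int_{\R^d}P\cdot P\Theta\le C'\br{x}^n|P|_{x,1}\lambda^{-d}.
$$
Finally, $\lambda\le Cr^{d+2\deg P}$ by \eqref{rapid}.
\end{proof}

The loss of a power of $\lambda_M$ is harmless, because Proposition \ref{root} allows us to take roots. This is why no condition such as $(M.2)$ is needed.

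\begin{proposition}\label{linear}
If \eqref{geo} holds for $h$ and $l$, then $V^{10\sqrt dh}_n$ is finite-dimensional for all $n\in\N$.
\end{proposition}
\begin{proof}
Put $\delta=1/(2l)$ and choose $J$ with $J\delta^d/d!>1$. If the space is infinite-dimensional, it contains a polynomial $P$ whose degree $D$ satisfies $2J\max\{n,d+1\}/D\le\delta$. By Proposition \ref{root}, there is a non-constant $G\in\cG(P,J,\delta)$. Inequality \eqref{rootineq} with $r=1$ and Proposition \ref{lower} give
$$
|G|_{x,1}\le C\br{x}^{2\delta}\lambda_M(hd_K(x))^{-\delta},\qquad\forall x\in\operatorname{int}K.
$$
Some derivative of $G$ has the form $\xi\cdot x+b$ with $\xi\neq0$, so $|\xi\cdot x|\le C(1+|G|_{x,1})$ by \eqref{norms}. Therefore $|\xi\cdot x|^l\lambda_M(hd_K(x))\le C\br{x}$ on $K$, contrary to \eqref{geo}.
\end{proof}

We use Eidelheit's theorem \cite[Theorem 26.27]{MV} in the following form. Let $(e_j')$ be a linearly independent sequence of continuous functionals on a Fr\'echet space $E$. The map $f\mapsto(e_j'(f))_j$ is onto $\R^\N$ if and only if, for each seminorm in a fundamental system, the elements of $\operatorname{span}\{e_j'\}$ that are continuous for this seminorm form a finite-dimensional space. The moment functionals are linearly independent on $\cS^{(M)}_K$ and on $\cS^{M,h}_K$, since $\int P\cdot P\Theta>0$ for $P\neq0$ and $\Theta$ as above.

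\begin{proof}[Proof of Theorem \ref{main}]
$(1)\Rightarrow(2)$: In the Roumieu case, the problem is solvable in some $\cS^{M,h}(\R^d)$ by Theorem \ref{known}(2). Eidelheit's theorem for $\cS^{M,h}_K$ and Proposition \ref{upper} show that all the spaces $\cL^{M,4\sqrt dh}_n(K)$ are finite-dimensional. In the Beurling case we use $\cS^{(M)}_K$ and obtain this for every $h$.

$(2)\Rightarrow(3)$: If $\cL^{M,h}_1(K)\subseteq\R_{l-1}[x]$, then $(\xi\cdot x)^l\notin\cL^{M,h}_1(K)$ for all $\xi\neq0$. This is \eqref{geo}.

$(3)\Rightarrow(1)$: In the Roumieu case, Proposition \ref{linear} gives $h$ such that all $V^h_n$ are finite-dimensional. A polynomial that defines a $\|\cdot\|^{M,h}_n$-continuous functional on $\cS^{M,h}_K$ belongs to $V^h_n$. By Eidelheit's theorem, the problem is solvable in $\cS^{M,h}(\R^d)$. In the Beurling case, $V^h_n$ is finite-dimensional for all $h$ and $n$, and we apply Eidelheit's theorem to $\cS^{(M)}_K$.
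\end{proof}

\begin{remark}\label{sequences}
The vectors $\xi$ for which the supremum in \eqref{geo} is finite form a linear subspace of $\R^d$, which decreases as $h$ and $l$ increase. Decreasing sequences of subspaces stabilize. So in Theorem \ref{main}(3) one may let $l$ depend on $\xi$, and in the Roumieu case also $h$. Moreover, for fixed $h$ and $\xi$, the supremum is infinite for some $l$ if and only if there are $\varepsilon>0$ and $x_j\in K$ with $|x_j|\to\infty$ such that
$$
|\xi\cdot x_j|\geq|x_j|^\varepsilon\qquad\text{and}\qquad\lambda_M(hd_K(x_j))\geq|x_j|^{-1/\varepsilon}.
$$
This follows from $\lambda_M\le1$ and $|\xi\cdot x|\le|\xi||x|$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{gevrey}]
For $m_p=p^\sigma$ we have $\omega_M(s)\asymp s^{1/\sigma}$ and $\tau_M(s)\asymp s^{1/\sigma-1}$ as $s\to\infty$. By \eqref{legendre}, $\log(1/\lambda_M(t))\asymp t^{-1/(\sigma-1)}$ as $t\to0^+$. Now apply Theorem \ref{main} and Remark \ref{sequences}.
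\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
By Theorem \ref{known}(2), condition \eqref{N} is always necessary. Assume \eqref{star} and \eqref{N}. Taking $n=1$ in \eqref{N}, we find $h,l$ such that $|\xi\cdot x|^l\nu_M(hd_K(x))/\br{x}$ is unbounded on $K$ for every $\xi\neq0$. With $C$ as in \eqref{nulambda},
$$
\frac{|\xi\cdot x|^{Cl}\lambda_M(Chd_K(x))}{\br{x}}\geq\frac1C\Big(\frac{|\xi\cdot x|^l\nu_M(hd_K(x))}{\br{x}}\Big)^C.
$$
So the problem is solvable by Theorem \ref{main}.

Now suppose that \eqref{star} fails. By Lemma \ref{compare}, for each $j\geq1$ there is $t_j>0$ with $j\lambda_M(jt_j)<\nu_M(t_j)^j\le1$. Then $t_j\to0$ and $R_j:=1/\nu_M(t_j)\to\infty$. Choose an infinite set $I$ of indices such that $t_j\le1$ and $|R_i-R_j|\geq3$ for distinct $i,j\in I$. Set
$$
K=\bigcup_{j\in I}[R_j-t_j,R_j+t_j]\times\R^{d-1}.
$$
Let $h,l$ be arbitrary. On the $j$-th slab, with $j\geq h$, we have $|x_1|^l\lambda_M(hd_K(x))\le(R_j+1)^lR_j^{-j}$. Hence \eqref{geo} fails for $\xi=(1,0,\ldots,0)$, and the problem is not solvable.

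On the other hand, let $P$ belong to the space in \eqref{N} with $h=1$. Then
$$
|P(R_j,y)|\le CR_j(1+R_j+|y|)^n,\qquad\forall j\in I,\ y\in\R^{d-1}.
$$
Fixing $j$, we see that $P(R_j,\cdot)$ has degree at most $n$. As $I$ is infinite, $P$ has degree at most $n$ in $y$. Fixing $y$, we see that $P$ has degree at most $n+1$ in $x_1$. So \eqref{N} holds.
\end{proof}

\section{Examples}\label{sect-ex}
We begin with an explicit counterexample to the sufficiency of \eqref{N}.

\begin{example}\label{logex}
Let $\beta>1$ and $m_p=p\log^\beta(e+p)$. This weight sequence satisfies $(M.2)$. As $s\to\infty$,
$$
\omega_M(s)\sim\frac s{\log^\beta s},\qquad\tau_M(s)\sim\frac1{(\beta-1)\log^{\beta-1}s}.
$$
Thus \eqref{star} fails, and \eqref{legendre} gives $\log\log(1/\lambda_M(t))\sim((\beta-1)t)^{-1/(\beta-1)}$ as $t\to0^+$. For $a>0$ let
$$
K=\bigcup_{j\geq16}\big[j,\,j+(\log\log j)^{-a}\big]\subseteq\R.
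$$
By Remark \ref{sequences}, the problem is solvable in $\cS^{\{M\}}(\R)$ if and only if $a\le\beta-1$, and in $\cS^{(M)}(\R)$ if and only if $a<\beta-1$.

In contrast, $\nu_M(t)=\inf_p\prod_{q=1}^pt\log^\beta(e+q)\geq t^{\exp(t^{-1/\beta})}$ for $t<1$, since every factor is at least $t$ and at most $\exp(t^{-1/\beta})$ factors are less than $1$. If $a\le\beta$, it follows that $\nu_M(4d_K(x))\geq1/j$ at the midpoint of the $j$-th interval for large $j$, so \eqref{N} holds. Every $a\in(\beta-1,\beta]$ therefore gives a counterexample.
\end{example}

\begin{example}
Let $K$ be closed and convex with an interior point $x_0$. Solvability in each of $\mathcal M_{\rm pol}(\R^d)$, $\cS(\R^d)$, $\cS^{\{M\}}(\R^d)$ and $\cS^{(M)}(\R^d)$ is equivalent to the existence of $l$ such that $\sup_{x\in K}|\xi\cdot x|^l/\br{x}=\infty$ for all $\xi\neq0$. Indeed, the condition is necessary for measures because $\cN_1(K)$ must be finite-dimensional. It implies \eqref{geo} for every $h$, because $d_K((x+x_0)/2)\geq d_K(x_0)/2$ for $x\in K$.
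\end{example}

\begin{example}\label{curves}
Let $d\geq2$ and let $K$ be the union of the closed unit balls centered at $(j,j^2,\ldots,j^d)$, $j\in\N$. Then \eqref{geo} holds with $l=d+1$, so the problem is solvable in every $\cS^{(M)}(\R^d)$. Each line meets $K$ in a bounded set, so the sufficient condition of \cite[Proposition 6.3]{Deb} does not apply in any linear coordinates.

On the thinner set $K=\{x\in\R^2\mid|x_2-x_1^2|\le1\}$, all powers of $x_2-x_1^2$ are bounded, so the problem is not solvable in $\cS(\R^2)$. Yet $d_K(t,t^2)\asymp1/t$ as $t\to\infty$, and every polynomial of degree one satisfies the condition in Theorem \ref{schwartz}(3) with $l=4$. Subtler obstructions exist: Mondal and Netzer \cite[Section 3]{MN} constructed a regular semialgebraic set $K\subseteq\R^2$ with $\cN_0(K)=\R$ and $\dim\cN_1(K)=\infty$.
\end{example}

\begin{example}\label{logtube}
Let $d\geq2$ and $K=\{(x_1,x')\mid x_1\geq0,\ |x'|\le\log(e+x_1)\}$. All powers of $x_2$ lie in $\cN_1(K)$, so the problem is not even solvable by measures. For fixed $x'$ we have $d_K(x_1,x')=1$ when $x_1$ is large. Hence a polynomial that is bounded on $\{d_K=1\}$ is independent of $x_1$, and therefore constant. In particular, $\cN_{k,0}(K)=\R$ for all $k$. So the denominator $\br{x}$ cannot be omitted from \eqref{geo} or from $\cN_{d-1,1}(K)$.
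\end{example}

Finally, the first index in Theorem \ref{schwartz}(2) must grow linearly with the dimension.

\begin{proposition}\label{sharp}
Let $d\geq2$ and $k\in\N$ with $k<(d-1)/2$. There is a regular closed set $K\subseteq\R^d$ such that $\cN_{k,n}(K)$ is finite-dimensional for all $n\in\N$, but the unrestricted $K$-moment problem is not solvable in $\cS(\R^d)$.
\end{proposition}
\begin{proof}
Put $s=d-1$ and choose $\beta\in(0,1/2)$ with $s\beta\geq k$. The function $\phi(y)=\lceil y-\beta\rceil-y$ is $1$-periodic with mean $1/2-\beta$, and equals $-y$ on $[0,\beta]$. Splitting at $y=1$ and integrating by parts, we find that
$$
I_\sigma:=\int_0^\infty\phi(u^{-\sigma})\,du=\frac1\sigma\int_0^\infty\phi(y)y^{-1-1/\sigma}dy\longrightarrow\frac12-\beta,\qquad\sigma\to\infty.
$$
Fix $\sigma>1$ with $I_\sigma>0$ and put $\rho_j=j^{-\sigma}/\zeta(\sigma)$, so that $\sum_{j\geq1}\rho_j=1$. With $X=(m/\zeta(\sigma))^{1/\sigma}$, convergence of Riemann sums gives
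\begin{equation}\label{surplus}
\sum_{j\geq1}\lceil m\rho_j-\beta\rceil-m=\sum_{j\geq1}\phi\big((j/X)^{-\sigma}\big)\sim I_\sigma X\longrightarrow\infty,\qquad m\to\infty.
\end{equation}

Write points of $\R^d$ as $(y,z)\in\R^s\times\R$. For $\mathbf j\in\{1,2,\ldots\}^s$, let $a_{\mathbf j}=(1/j_1,\ldots,1/j_s)$ and $\Lambda_{\mathbf j}=\rho_{j_1}+\cdots+\rho_{j_s}$. Let $K$ be the union of the sets
$$
T_0=\Big\{|z|\prod_{i=1}^s(1+|y_i|)\le1\Big\},\qquad T_{\mathbf j}=\big\{z\geq z_{\mathbf j},\ |y-a_{\mathbf j}|\le z^{-1/\Lambda_{\mathbf j}}\big\}.
$$
Here the $z_{\mathbf j}\geq2$ are so large that these sets are disjoint and form a locally finite family. Then $K$ is a regular closed set. The polynomials
$$
G_m=z^m\prod_{i=1}^s\prod_{j\geq1}(y_i-1/j)^{\lfloor m\rho_j\rfloor},\qquad m\in\N,
$$
satisfy $|G_m|\le1$ on $T_0$ and $|G_m|\le2^{sm}z^{s/\Lambda_{\mathbf j}}\le2^{sm}d_K^{-s}$ on $T_{\mathbf j}$. So $\cN_{s,0}(K)$ is infinite-dimensional, and the problem is not solvable.

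Now let $G=\sum_mg_m(y)z^m\in\cN_{k,n}(K)$. In $T_0$, take $z=w/\prod_i(1+|y_i|)$ with $|w|\le1/2$, and let one coordinate $y_i$ tend to infinity. There $d_K\asymp1/y_i$, so the coefficient of $w^m$ in $G$ is $O(y_i^{n+k})$. Hence
\begin{equation}\label{degree}
\deg_{y_i}g_m\le m+n+k,\qquad i=1,\ldots,s.
\end{equation}
In $T_{\mathbf j}$, take $y=a_{\mathbf j}+z^{-1/\Lambda_{\mathbf j}}w$ with $|w|\le1/2$, and let $z\to\infty$. There $d_K\asymp z^{-1/\Lambda_{\mathbf j}}$, so the coefficient of $w^\alpha$ in $G$ is $O(z^{n+k/\Lambda_{\mathbf j}})$. Hence
\begin{equation}\label{vanish}
g_m^{(\alpha)}(a_{\mathbf j})=0\qquad\text{whenever}\quad|\alpha|<(m-n)\Lambda_{\mathbf j}-k.
\end{equation}
For $m\geq n$ put $\mu_j=\lceil(m-n)\rho_j-\beta\rceil\geq0$. If $\alpha_i<\mu_{j_i}$ for all $i$, then $|\alpha|<(m-n)\Lambda_{\mathbf j}-s\beta$, so \eqref{vanish} applies. By \eqref{surplus}, there is $m_0$, independent of $G$, such that $\sum_j\mu_j>m+n+k$ for $m\geq m_0$. For these $m$, \eqref{degree} and uniqueness in Hermite interpolation, applied in each variable, give $g_m=0$. Together with \eqref{degree}, this bounds the degree of $G$.
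\end{proof}

\end{document}
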